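\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gs}{gs}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\GL}{GL}

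\begin{document}
\title{\textsc{The Global Spectrum of a Normal Surface Singularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We address, for normal surface singularities, the question of Dao, Faber and Ingalls of which integers are global dimensions of endomorphism rings of Cohen--Macaulay modules. For a quotient singularity these integers form a finite interval starting at $2$, and for every other rational singularity they are exactly the integers $n\geq 3$. We also classify the singularities for which only $2$ and $3$ occur, and treat isolated threefold singularities with a noncommutative crepant resolution given by a Cohen--Macaulay generator.
\end{abstract}
\maketitle

\section{Introduction}
Endomorphism rings of finite global dimension go back to Auslander's work on representation dimension \cite{A1}, and are now often viewed as noncommutative resolutions of singularities. For a normal surface singularity $R$ there are two standard examples. If $R$ is a quotient singularity, then the sum of all indecomposable maximal Cohen--Macaulay (=CM) modules has an endomorphism ring of global dimension two \cite{A2}. If $R$ is only rational, then the special CM modules of Wunram \cite{Wu} give the reconstruction algebra, of global dimension at most three \cite{We,IW1,IW2}. For non-rational singularities there are no examples at all \cite{DITV}.

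To measure how many other resolutions there are, Dao, Faber and Ingalls defined the \emph{global spectrum}
\[
\gs(R):=\{\gl\End_R(M) : 0\neq M\in\CM(R)\}\setminus\{\infty\}
\]
and asked for its determination \cite[Question 4.3]{DFI}. They proved that among singular normal surfaces $\gs(R)=\{2\}$ characterizes the rational double points. Doherty, Faber and Ingalls \cite{DoFI} later gave an algorithm for rings of finite CM type and applied it to four quotient surface singularities. In dimension one, Mousavidehshikh \cite{M} obtained arbitrarily large values by letting the ring vary. For a fixed ring of infinite CM type a search through all modules is impossible, and we know of no earlier computation of $\gs(R)$ for any rational surface singularity which is not a quotient.

In this paper we compute $\gs(R)$ for all of them. Working in characteristic zero, we prove in Theorem~\ref{main} that the answer is always $\{3,4,5,\dots\}$, whatever the dual graph. We also prove that the global spectrum of a quotient singularity has no gaps. Thus the global spectrum of a normal surface singularity is always an interval, and it is finite and non-empty precisely for quotient singularities. In the quotient case we do not have a general closed formula for the largest value, but we give bounds and find all singularities for which it equals three. The argument for infinite CM type also applies to threefolds.

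The nearest earlier result seems to be a theorem of Dlab and Ringel \cite{DR}, which finds the global dimensions arising from generator--cogenerators over a hereditary artin algebra by using long orbits of the Auslander--Reiten translation. We borrow their construction for quotient singularities. It cannot give unbounded values here, since over a rational surface singularity the translation has finite order. Instead we pass to modules of finite length over the reconstruction algebra, and take global sections of a one-parameter family of such modules. We insert these into a rejective chain in the sense of Iyama \cite{I1,I2}, and show that along the chain the global dimension rises by at most one at each step. Modules of finite length were previously used to enlarge noncommutative resolutions, with an upper bound on the global dimension, in \cite{DIITWY}.

\section{Conventions and Background}

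We fix an algebraically closed field $k$ of characteristic zero. The ring $(R,\m)$ is always a complete local normal Cohen--Macaulay $k$-algebra with residue field $k$, of dimension $d\in\{2,3\}$, which is regular on the punctured spectrum. We write $\refl(R)$ for the category of finitely generated reflexive $R$-modules. Its objects are locally free on the punctured spectrum, and $\refl(R)=\CM(R)$ when $d=2$. Modules over noncommutative rings are right modules unless stated otherwise, and $D$ is Matlis duality.

Let $0\neq M\in\refl(R)$. Every $X\in\refl(R)$ has a minimal right $\add M$-approximation $M_X\to X$, that is, a map from an object of $\add M$ which becomes a projective cover of $\End_R(M)$-modules after applying $\Hom_R(M,-)$. Its kernel $\Omega_MX$ is reflexive. We put
\[
\dim_MX:=\pd_{\End_R(M)}\Hom_R(M,X).
\]
A map of reflexive modules is invertible as soon as it is so in codimension one. Hence for $i\geq0$ the conditions $\dim_MX\leq i$, $\Omega_M^iX\in\add M$ and $\Omega_M^{i+1}X=0$ are equivalent. The next lemma is standard.

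\begin{lemma}\label{gldim}
\textnormal{(1)} If $\Gamma$ is a module-finite $R$-algebra and $L\neq0$ is a finitely generated $\Gamma$-module, then $\pd_\Gamma L+\depth_RL\leq\gl\Gamma$.\\
\textnormal{(2)} $\gl\End_R(M)=2+\sup\{\dim_MX : X\in\refl(R)\}$.
\end{lemma}
\begin{proof}
(1) Let $x\in\m$ be $L$-regular. The cone of multiplication by $x$ on a minimal projective resolution of $L$ is a minimal projective resolution of $L/xL$. Now use induction on the depth.\\
(2) Every finitely generated $\End_R(M)$-module has a second syzygy of the form $\Hom_R(M,X)$, where $X$ is the kernel of a map in $\add M$. This gives one inequality. The other follows from (1), as $\Hom_R(M,X)$ has depth at least two.
\end{proof}

By a \emph{quotient surface singularity} we mean a ring $k[[x,y]]^G$, where $G\leq\GL(2,k)$ is finite, possibly trivial, and contains no pseudo-reflections. We use the following known results.

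\begin{thm}\label{known}
Suppose that $d=2$.\\
\textnormal{(1) \cite[\S3]{DITV}} If some faithful finitely generated $R$-module has an endomorphism ring of finite global dimension, then $R$ is rational.\\
\textnormal{(2) \cite[17.4]{L}} $R$ is rational if and only if its divisor class group is finite.\\
\textnormal{(3) \cite{He,A2,E}} $R$ has finite CM type if and only if it is a quotient singularity.
\end{thm}

Over a rational surface singularity, a CM module $X$ is called \emph{special} if $\Ext^1_R(X,R)=0$. This agrees with Wunram's notion \cite{IW1}, so there are only finitely many indecomposable special CM modules \cite{Wu}.

\begin{thm}[{\cite[2.10]{IW1}, \cite{We}, \cite[2.6]{IW2}}]\label{recon}
Let $R$ be a rational surface singularity, and let $T$ be the sum of the indecomposable special CM modules, including $R$. Then $\End_R(T)$ has global dimension $2$ if $R$ is Gorenstein, and $3$ otherwise.
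\end{thm}

In Sections~\ref{secrej} and~\ref{secfam} we fix $T\in\CM(R)$ with $R\in\add T$ such that
\begin{equation}\label{hyp}
\Lambda:=\End_R(T)\in\CM(R)\quad\text{and}\quad\gl\Lambda\leq3.
\end{equation}
For $d=2$ the first condition is automatic, so Theorem~\ref{recon} provides such a module whenever $R$ is rational. For $d=3$, condition \eqref{hyp} says that $\Lambda$ is a noncommutative crepant resolution.

\section{Rejective Sequences}\label{secrej}

We first describe $\CM(R)$ modulo $\add T$ in terms of modules of finite length. For $X\in\refl(R)$ put $\overline{X}:=\Hom_R(T,X)$, which has projective dimension at most one by Lemma~\ref{gldim}. Define
\[
FX:=D\Ext^1_\Lambda(\overline{X},\Lambda).
\]
This $\Lambda$-module has finite length, because $\overline{X}$ is locally projective on the punctured spectrum. The following is an analogue of the description of the quotient by a cluster tilting object in \cite{KR}.

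\begin{prop}\label{functor}
\textnormal{(1)} The functor $F$ is full on $\refl(R)$, and it annihilates exactly the maps which factor through $\add T$.\\
\textnormal{(2)} If $T\in\add M$, then $0\to F(\Omega_MX)\to F(M_X)\to FX$ is exact for all $X\in\refl(R)$.\\
\textnormal{(3)} There is a finitely generated $\Lambda$-module $Y$ such that the essential image of $\CM(R)$ under $F$ is
\[
\CC:=\{N \text{ of finite length} : \Hom_\Lambda(Y,N)=0\}.
\]
If $d=3$ then $Y$ can be taken non-zero and projective.
\end{prop}
\begin{proof}
(1) Write $(-)^t:=\Hom_\Lambda(-,\Lambda)$. A projective resolution $0\to Q_1\to Q_0\to\overline{X}\to0$ gives a presentation $Q_0^t\to Q_1^t\to DFX\to0$, so $DFX$ is a transpose of $\overline{X}$. The functor $X\mapsto\overline{X}$ is fully faithful since $R\in\add T$, and the transpose is a duality modulo projectives. Finally, a module of finite length has no non-zero map to a projective module.\\
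(2) Apply $\Hom_\Lambda(-,\Lambda)$ to $0\to\overline{\Omega_MX}\to\overline{M_X}\to\overline{X}\to0$ and use $\Ext^2_\Lambda(\overline{X},\Lambda)=0$.\\
(3) Let $N$ have finite length. Dualizing any projective presentation of $DN$ gives an exact sequence
\[
0\to Q_1\to Q_0\to L\to0
\]
which splits locally on the punctured spectrum, with $Q_0,Q_1$ projective and $D\Ext^1_\Lambda(L,\Lambda)=N$. If $N=FX$ we may take $L=\overline{X}$. As $\Lambda$ is CM, we have $H^i_\m(L)=0$ for $i<d-1$ and
\[
H^{d-1}_\m(L)=\ker\bigl(Q_1\otimes_\Lambda H^d_\m(\Lambda)\to Q_0\otimes_\Lambda H^d_\m(\Lambda)\bigr)=\Hom_{\Lambda^{\rm op}}(DN,H^d_\m(\Lambda)).
\]
Let $e\in\Lambda$ be the idempotent of a summand $R$ of $T$, so that $\overline{X}e=X$. If $\depth L\geq2$, then the natural map $L\to\overline{Le}$ is a map of reflexive modules which is invertible on the punctured spectrum. It is therefore invertible, and $N\cong F(Le)$.

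It follows that $N$ lies in the image of $\CM(R)$ if and only if $H^1_\m(L)=0$ when $d=2$, and if and only if $H^2_\m(L)e=0$ when $d=3$. By Matlis duality we may take $Y=DH^2_\m(\Lambda)$ in the first case and $Y=DH^3_\m(\Lambda e)$ in the second. The latter is the non-zero CM module $\Hom_R(\Lambda e,\omega_R)$, which is projective by Lemma~\ref{gldim}(1).
\end{proof}

In particular each indecomposable $N\in\CC$ is the image of a unique indecomposable CM module, which we denote by $\widetilde{N}$. Note that $\CC$ is closed under submodules and finite direct sums. The next definition and lemma adapt Iyama's rejective chains \cite{I1,I2}.

\begin{defin}\label{defrej}
A sequence $N_1,\dots,N_t$ of pairwise non-isomorphic indecomposable objects of $\CC$ is \emph{rejective} if each $N_i$ comes with a submodule $V_i$ such that $N_i/V_i\in\add(N_1\oplus\dots\oplus N_{i-1})$, and every non-isomorphism $N_i\to N_j$ with $j\leq i$ vanishes on $V_i$.
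\end{defin}

\begin{lemma}\label{complete}
Let $\mathcal{W}$ be a finite set of pairwise non-isomorphic indecomposable objects of $\CC$, each of length at most $c$. Then $\mathcal{W}$ is contained in a rejective sequence whose members have length at most $c$ and embed in direct sums of members of $\mathcal{W}$.
\end{lemma}
\begin{proof}
We use induction on the total length of $\mathcal{W}$. For $W\in\mathcal{W}$ let $V(W)$ be the common kernel of all non-isomorphisms from $W$ to members of $\mathcal{W}$. The radical of $\End_\Lambda(\bigoplus_{W\in\mathcal{W}}W)$ is nilpotent, so $V(W)\neq0$ for some $W$. Let $\mathcal{W}'$ be obtained from $\mathcal{W}$ by replacing this $W$ by the indecomposable summands of $W/V(W)$.

The module $W/V(W)$ embeds in a sum of members of $\mathcal{W}$, and is shorter than $W$. Hence every map $W\to W/V(W)$ vanishes on $V(W)$. The same then holds for every map from $W$ to a submodule of a sum of members of $\mathcal{W}'$. So we may take a rejective sequence for $\mathcal{W}'$ and append $W$.
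\end{proof}

The reason for considering these sequences is the following estimate.

\begin{prop}\label{step}
Let $N_1,\dots,N_t$ be rejective, and put $M_i:=T\oplus\widetilde{N}_1\oplus\dots\oplus\widetilde{N}_i$. Then for $1\leq i\leq t$
\[
\gl\End_R(M_i)\leq\gl\End_R(M_{i-1})+1.
\]
\end{prop}
\begin{proof}
Call $Z\in\refl(R)$ \emph{good} if every map $N_i\to FZ$ vanishes on $V_i$. In this case Proposition~\ref{functor}(1) shows that every map $\widetilde{N}_i\to Z$ factors through $\add M_{i-1}$, and so $\Omega_{M_i}Z=\Omega_{M_{i-1}}Z$. By Proposition~\ref{functor}(2), $F(\Omega_{M_{i-1}}Z)$ embeds in a sum of copies of $N_1,\dots,N_{i-1}$, so $\Omega_{M_{i-1}}Z$ is again good. Hence $\dim_{M_i}Z=\dim_{M_{i-1}}Z$ for all good $Z$.

Now let $X\in\refl(R)$ be arbitrary and put $Z:=\Omega_{M_i}X$. By minimality of the approximation, no component of a composite $\widetilde{N}_i\to Z\to(M_i)_X$ is an isomorphism onto an indecomposable summand. Its image under $F$ therefore vanishes on $V_i$. Since $F$ is full and $FZ\to F((M_i)_X)$ is injective, $Z$ is good. Thus $\dim_{M_i}X\leq1+\dim_{M_{i-1}}Z$, and Lemma~\ref{gldim}(2) applies.
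\end{proof}

\section{Sections of a One-Parameter Family}\label{secfam}

Here we construct the rejective sequences which will have large global dimension. The modules $P_i$ below imitate a very sparse set of preprojective Kronecker modules.

\begin{thm}\label{sparse}
Suppose that $\CC$ contains infinitely many isomorphism classes of some fixed length, and let $s\geq1$. Then there exist a rejective sequence
\[
N_1,\dots,N_t,P_1,\dots,P_s,
\]
a module $P_{s+1}\in\CC$ and positive integers $\rho,e_1,\dots,e_{s+1}$ with the following properties. For $i\leq s$ let $U_i\subseteq P_i$ be the submodule in Definition~\ref{defrej}, and put
\[
a_i(N):=\dim_k\Hom_\Lambda(P_i,N)-\dim_k\Hom_\Lambda(P_i/U_i,N).
\]
\textnormal{(1)} $a_i(P_j)\leq e_j$ for all $i\leq s$ and $j\leq s+1$.\\
\textnormal{(2)} $e_j+\rho(e_1+\dots+e_{j-1})\leq\rho\,(a_{j-1}(P_j)-\rho)$ for $2\leq j\leq s+1$.
\end{thm}

The proof rests on Lemmas~\ref{family}, \ref{psi} and~\ref{sections}. Let $\ell$ be the \emph{least} length for which $\CC$ has infinitely many isomorphism classes. All modules in this section will be modules over the finite dimensional algebra $A:=\Lambda/\m^\ell\Lambda$.

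\begin{lemma}\label{family}
There exist a smooth projective curve $C$, a vector bundle $\sE$ of rank $\ell$ on $C$ with an $\sO_C$-linear action of $A$, and a dense open subset $C^0\subseteq C$ with the following properties.\\
\textnormal{(1)} The fibres $\sE|_x$ at closed points $x\in C^0$ are pairwise non-isomorphic indecomposable objects of $\CC$.\\
\textnormal{(2)} The first order deformation which $\sE$ induces on its generic fibre is non-trivial.
\end{lemma}
\begin{proof}
The objects of $\CC$ form a $\GL_\ell$-stable open subset of the variety of $A$-module structures on $k^\ell$. In this subset choose an irreducible stable closed subvariety $\Sigma$ with infinitely many orbits, of least possible dimension. It has no dense orbit. By Rosenlicht's theorem \cite{Ro}, after shrinking $\Sigma$ there is a geometric quotient $\Sigma\to B$, and $\dim B\geq1$.

Choose an irreducible curve in $B$, let $K$ be its function field and let $C$ be its smooth projective model. The reduced fibre of $\Sigma$ over $K$ is a homogeneous space for $\GL_\ell$. A homogeneous space for a connected linear group over a perfect field of dimension at most one has a rational point, by the theorems of Steinberg and Springer \cite[III.2.3, III.2.4]{S}. This gives an $A\otimes K$-module, and we let $\sE$ be any $A$-stable vector bundle on $C$ with this generic fibre.

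The general fibres of $\sE$ lie over distinct points of $B$, so they are pairwise non-isomorphic. By the minimality of $\ell$ only finitely many of them decompose, which proves (1). A trivial first order deformation is tangent to an orbit, and so maps to the zero tangent vector of $B$. Since $C$ is birational to a curve in $B$, (2) follows.
\end{proof}

Put $K:=k(C)$, and let $E$ be the generic fibre of $\sE$. Let $\Sub$ be the class of finite dimensional $A$-modules which embed in a finite direct sum of copies of $E$. By semicontinuity $\Hom_\Lambda(Y,E)=0$, so $\Sub\subseteq\CC$.

Let $p\colon C_K:=C\times_k\operatorname{Spec}K\to C$ be the projection. We regard the points of $C_K$ as the points of $C\times C$ lying over the generic point of the second factor. A closed point of $C_K$ is \emph{non-constant} if $p$ maps it to the generic point; the diagonal gives one such point $\delta$, with residue field $K$. Consider the coherent sheaf
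\[
\Psi:=p^*\sE\otimes_{A\otimes K}\Hom_K(E,K)
\]
on $C_K$, and the canonical $A$-linear map $\varphi\colon p^*\sE\to E\otimes_K\Psi$. The fibre of $\Psi$ at a point $(x,y)$ is dual to $\Hom_A(\sE|_x,\sE|_y)$, computed over the residue field of that point. The next proof controls these maps by a single module, an idea familiar from controlled embeddings of module categories \cite{Han}.

\begin{lemma}\label{psi}
\textnormal{(1)} $\Psi=\Psi'\oplus\sO_\delta$, where $\Psi'$ has no torsion at non-constant points.\\
\textnormal{(2)} Let $\varphi'$ be the component of $\varphi$ in $E\otimes_K\Psi'$. Then the kernel $\sU$ of the induced map $\sE\to p_*(E\otimes_K\Psi')$ is non-zero.
\end{lemma}
\begin{proof}
There are finitely many $N\in\CC$ of length less than $\ell$, up to isomorphism. Shrink $C^0$ so that for each of them the spaces $\Hom_A(N,\sE|_x)$ and $\Hom_A(\sE|_x,N)$ form vector bundles on $C^0$. An embedding $N\to\sE|_x$ then lifts to an embedding $N\to E$. Let $W$ be the direct sum of those $N$ which belong to $\Sub$. Every non-isomorphism $\sE|_x\to\sE|_y$ with $x,y\in C^0$ factors through $W$, since its image has length less than $\ell$.

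(1) Let $h(x,y):=\dim\Hom_A(\sE|_x,\sE|_y)$, and let $h'(x,y)$ be the dimension of the subspace of maps factoring through $\add W$. On $C^0\times C^0$ the function $h$ is upper semicontinuous. The function $h'$ is lower semicontinuous, being the rank of a map of vector bundles. Off the diagonal $h=h'$, so both equal a constant $h_0$ there. On the diagonal $h=h'+1\leq h_0+1$. These statements pass from closed points to all points. So $\Psi$ has rank $h_0$, it is locally free at all non-constant points other than $\delta$, and its torsion at $\delta$ is cyclic, say of length $b\geq0$.

Suppose that $b\neq1$. Then $\Psi$ restricts to a free module on the first order neighbourhood $\operatorname{Spec}K[\varepsilon]$ of $\delta$. Hence every endomorphism of the $A\otimes K$-module $E$ lifts to a map $p^*\sE\otimes K[\varepsilon]\to E\otimes_KK[\varepsilon]$. A lift of the identity is an isomorphism, contradicting Lemma~\ref{family}(2). So $b=1$. The torsion of a coherent sheaf on a smooth curve is a direct summand, which gives (1).

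(2) Let $E'\subseteq E$ be the common kernel of all $A\otimes K$-linear maps $E\to W\otimes K$. Suppose that $E'=0$. Then all but finitely many fibres $\sE|_x$ embed in sums of copies of $W$, and in particular $W\neq0$. Since $W\in\Sub$, evaluation at sufficiently many points embeds $W$ in a sum of such fibres. These fibres are indecomposable and are not summands of $W$. We thus obtain an injection $W\to W^{\oplus n}$ with components in the radical of $\End_A(W)$, which is impossible as the radical is nilpotent.

So $E'\neq0$. At the generic point of $C\times C$ we have $h=h'$, and so $\varphi'$ vanishes on $E'$ at that point. Since $\Psi'$ has no torsion at non-constant points, the generic fibre of $\sU$ contains $E'$.
\end{proof}

Fix a closed point of $C$, and write $(n)$ for the twist by $n$ times this point. We consider the finite dimensional $A$-modules
\[
U^{(n)}:=H^0(\sU(n))\ \subseteq\ E^{(n)}:=H^0(\sE(n))\ \subseteq\ E.
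\]
As $\sU$ is a non-zero vector bundle, $\dim_kU^{(n)}$ tends to infinity with $n$.

\begin{lemma}\label{sections}
There is an integer $c$ such that the following hold for all $n\gg0$.\\
\textnormal{(1)} Every $A$-linear map $E^{(n)}\to E$ acts on $U^{(n)}$ as multiplication by an element of $K$.\\
\textnormal{(2)} $E^{(n)}/U^{(n)}$ lies in $\Sub$, and its indecomposable summands have length at most $c$.
\end{lemma}
\begin{proof}
(1) A finite presentation of $\Hom_K(E,K)$ over $A\otimes K$ presents $\Psi$ by sums of copies of $p^*\sE$. By Serre vanishing, for $n\gg0$ we get $H^0(\Psi(n))=E^{(n)}\otimes_A\Hom_K(E,K)$. Thus $\lambda\mapsto(1\otimes\lambda)\circ\varphi$ is a $K$-linear isomorphism
\[
\Hom_K(H^0(\Psi(n)),K)\cong\Hom_A(E^{(n)},E).
\]
By Lemma~\ref{psi}(1) the functionals which factor through $H^0(\Psi'(n))$ form a hyperplane, and by definition the corresponding maps have common kernel $U^{(n)}$. Since $U^{(n)}\neq0$, the inclusion $E^{(n)}\to E$ spans a complement to this hyperplane. This proves (1), and also shows that $E^{(n)}/U^{(n)}\in\Sub$.\\
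(2) The sheaf $\sE/\sU$ has rank less than $\ell$. As an $A$-module its generic fibre embeds in a direct sum of copies of $E$, and so receives no non-zero map from $Y$. Its general closed fibres therefore lie in $\CC$, and by the minimality of $\ell$ infinitely many of them are isomorphic to a single module $N$. The formation of $\mathscr{H}om_A(N,\sE/\sU)$ commutes with base change over a dense open set, so one of these isomorphisms lifts to an isomorphism between $N\otimes K$ and the generic fibre. Hence for some effective divisor $\Delta$ there are $A$-linear maps
\[
N\otimes\sO(-\Delta)\to\sE/\sU\to N\otimes\sO(\Delta)
\]
whose composite is the natural inclusion. After twisting by $n$ and taking sections, the composite is a split monomorphism of $A$-modules. So for $n\gg0$ the module $N\otimes H^0(\sO(-\Delta)(n))$ is a direct summand of $H^0((\sE/\sU)(n))=E^{(n)}/U^{(n)}$. By Riemann--Roch the length of a complement is independent of $n$.
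\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Call a module in $\Sub$ \emph{small} if its indecomposable summands have length at most $c$. Take $n$ large enough that Lemma~\ref{sections} holds and $\dim_kU^{(n)}>c$. By Lemma~\ref{sections}(1),
\begin{equation}\label{dichotomy}
\text{every map from $E^{(n)}$ to an object of $\Sub$ is zero or injective on $U^{(n)}$.}
\end{equation}
In particular every map to a small module vanishes on $U^{(n)}$. This applies to maps to $E^{(n)}/U^{(n)}$, so every endomorphism of $E^{(n)}$ preserves $U^{(n)}$. It acts there by an element of $K$ and has an eigenvector, so it acts by an element of $k$. Consequently
\[
E^{(n)}=P^{(n)}\oplus P'\quad\text{with $P^{(n)}$ indecomposable and }U^{(n)}\subseteq P^{(n)},
\]
and every non-invertible endomorphism of $P^{(n)}$, being nilpotent, vanishes on $U^{(n)}$. Both $P^{(n)}/U^{(n)}$ and $P'$ are small.

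We will choose such integers $n_1<\dots<n_{s+1}$ and set
\[
P_j:=P^{(n_j)},\qquad U_j:=U^{(n_j)},\qquad e_j:=\dim_kE^{(n_j)},\qquad\rho:=\ell+1.
\]
Note that $a_i(N)$ is the dimension of the space of restrictions to $U_i$ of maps $P_i\to N$. By \eqref{dichotomy}, when $N=P_j$ such a restriction is determined by its value on one non-zero element of $U_i$. This gives (1). Multiplication by sections of $\sO(n_j-n_{j-1})$ maps $E^{(n_{j-1})}$ to $E^{(n_j)}$, and $a_{j-1}$ vanishes on small modules, so
\[
a_{j-1}(P_j)=a_{j-1}(E^{(n_j)})\geq n_j-n_{j-1}+\chi(\sO_C).
\]
On the other hand $e_j=\ell n_j+\chi(\sE)$ for large $n_j$. Since $\rho>\ell$, we can choose the $n_j$ one after another so that (2) holds, and also $\dim_kU_j>e_i$ for all $i<j$.

By \eqref{dichotomy}, every map $P_j\to P_i$ with $i<j$ now vanishes on $U_j$. By Lemma~\ref{complete} there is a rejective sequence $N_1,\dots,N_t$ of small modules containing all indecomposable summands of $P_1/U_1,\dots,P_s/U_s$. The vanishing statements above show that it remains rejective when $P_1,\dots,P_s$ are appended.
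\end{proof}

\section{The Global Spectrum}

We can now state the principal theorem.

\begin{thm}\label{main}
Suppose that $d=2$.\\
\textnormal{(1)} If $R$ is not rational, then $\gs(R)=\emptyset$.\\
\textnormal{(2)} If $R=k[[x,y]]^G$ is a quotient singularity, then $\gs(R)=\{2,3,\dots,g(R)\}$ for an integer $g(R)$ with $2\leq g(R)\leq|\operatorname{Irr}G|+1$.\\
\textnormal{(3)} If $R$ is rational but not a quotient singularity, then $\gs(R)=\{3,4,5,\dots\}$.
\end{thm}

Part (1) is Theorem~\ref{known}(1). The other parts come from the next three lemmas, the first of which holds for any $T$ satisfying \eqref{hyp}.

\begin{lemma}\label{unbounded}
If $\CC$ contains infinitely many isomorphism classes of some fixed length, then every integer $n\geq3$ belongs to $\gs(R)$.
\end{lemma}
\begin{proof}
Take the data of Theorem~\ref{sparse} for some $s$, and put
\[
M:=T\oplus\widetilde{N}_1\oplus\dots\oplus\widetilde{N}_t\oplus\widetilde{P}_1\oplus\dots\oplus\widetilde{P}_s.
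\]
It suffices to prove that $\gl\End_R(M)\geq s+1$. Indeed, add the summands to $T$ one at a time. The global dimension starts at a value at most three, and by Proposition~\ref{step} it never rises by more than one. It therefore takes every value between $3$ and $s+1$, and $s$ is arbitrary.

For $X\in\refl(R)$ write $a_i(X):=a_i(FX)\geq0$, and let $m_i$ be the multiplicity of $\widetilde{P}_i$ in $M_X$. Thus $m_i$ is the dimension of $\Hom_R(\widetilde{P}_i,X)$ modulo the maps which factor through a radical map from $\widetilde{P}_i$ to an object of $\add M$. By Proposition~\ref{functor}(1), a map $f$ with $(Ff)(U_i)=0$ factors in this way. Hence
\begin{equation}\label{mult}
m_i\leq a_i(X).
\end{equation}
Both $P_i$ and $P_i/U_i$ lie in $F(\add M)$. So the sequence in Proposition~\ref{functor}(2) becomes short exact under $\Hom_\Lambda(P_i,-)$ and under $\Hom_\Lambda(P_i/U_i,-)$. Since our sequence is rejective, $a_i$ vanishes on $N_1,\dots,N_t,P_1,\dots,P_{i-1}$ and $a_i(P_i)=1$. We obtain
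\begin{equation}\label{additive}
a_i(\Omega_MX)=m_i+\sum_{i<l\leq s}m_l\,a_i(P_l)-a_i(X).
\end{equation}

Say that $X$ has \emph{level} $j$ if $a_j(X)>0$, $a_i(X)=0$ for $j<i\leq s$, and $a_i(X)\leq\rho\,a_j(X)$ for $i<j$. Suppose that $X$ has level $j\geq2$, and put $a:=a_j(X)$. By \eqref{mult} and \eqref{additive} we have $m_i=0$ for $i>j$, $m_j=a$, and $a_i(\Omega_MX)=0$ for $i\geq j$. Using the two inequalities of Theorem~\ref{sparse} we also get
\begin{align*}
a_{j-1}(\Omega_MX)&\geq a\,(a_{j-1}(P_j)-\rho)>0,\\
a_i(\Omega_MX)&\leq a\,(e_j+\rho(e_1+\dots+e_{j-1}))\leq\rho\,a_{j-1}(\Omega_MX)\qquad(i<j-1).
\end{align*}
So $\Omega_MX$ has level $j-1$. Finally choose $X$ with $FX\cong P_{s+1}$. It has level $s$ by Theorem~\ref{sparse}, so $\Omega_M^{s-1}X$ has level one and is non-zero. Thus $\dim_MX\geq s-1$, and Lemma~\ref{gldim}(2) gives the required bound.
\end{proof}

\begin{lemma}\label{moduli}
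Let $R$ be a rational surface singularity which is not a quotient singularity, and let $T$ be as in Theorem~\ref{recon}. Then $\CC$ contains infinitely many isomorphism classes of some fixed length.
\end{lemma}
\begin{proof}
By Theorem~\ref{known}(2) the class of $\omega_R$ has finite order $r$. Let $R'$ be the associated cyclic cover. It is a complete normal Gorenstein local domain, Galois over $R$ with group $\mu_r$, and \'etale over the punctured spectrum. If $R'$ were rational then it would be a rational double point, and $R$ would be a quotient singularity. So $R'$ is not rational, and its class group is infinite.

A reflexive $R'$-module $I$ of rank one is a CM $R$-module of rank $r$. The reflexive hull of $R'\otimes_RI$ is the sum of the Galois conjugates of $I$, so each $R$-module arises from only finitely many $I$. Hence there are infinitely many CM $R$-modules $X$ of rank $r$. Since $FX$ determines $X$ up to summands in $\add T$, they give infinitely many objects of $\CC$.

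It remains to bound the length of $FX$. The CM module $\overline{X}$ has fixed rank, so its number of generators is bounded by a fixed multiplicity. This bounds the ranks in a minimal resolution $0\to\overline{T}_1\to\overline{T}_0\to\overline{X}\to0$ with $T_0,T_1\in\add T$. It therefore bounds the number of generators of
\[
DFX=\operatorname{Cok}\bigl(\Hom_R(T_0,T)\to\Hom_R(T_1,T)\bigr)\subseteq\Ext^1_R(X,T).
\]
As $R$ is a complete isolated singularity over a perfect field, a fixed power of $\m$ annihilates $\Ext^1_R(X,-)$ for all $X\in\CM(R)$ \cite[Chapter 6]{Y}. The bound follows.
\end{proof}

\begin{lemma}\label{descent}
Let $R$ be a quotient surface singularity and let $0\neq M\in\CM(R)$ satisfy $\gl\End_R(M)=h+2$ with $1\leq h<\infty$. Let $M'$ be the sum of all indecomposable CM modules $X$ with $\dim_MX\leq1$. Then $\gl\End_R(M')=h+1$.
\end{lemma}
\begin{proof}
Since $M\in\add M'$, the sequence $0\to\Omega_{M'}X\to M'_X\to X$ becomes short exact under $\Hom_R(M,-)$. Its middle term then has projective dimension at most one, so
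\[
\dim_M\Omega_{M'}X\leq\max\{1,\dim_MX-1\},\qquad\dim_MX\leq\max\{1,\dim_M\Omega_{M'}X+1\}.
\]
It follows that $\Omega_{M'}^iX\in\add M'$ if and only if $\dim_MX\leq i+1$. Now apply Lemma~\ref{gldim}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{gldim}(2) we always have $\gl\End_R(M)\geq2$, with equality if and only if $\add M=\CM(R)$. So by Theorem~\ref{known}(3), $2\in\gs(R)$ exactly for quotient singularities. Part (3) now follows from Lemmas~\ref{unbounded} and~\ref{moduli}. In (2) there are no gaps by Lemma~\ref{descent}. Each application of that lemma strictly enlarges $\add M$, and there are $|\operatorname{Irr}G|$ indecomposable CM modules \cite{A2}, which gives the upper bound.
\end{proof}

The same method applies in dimension three.

\begin{thm}\label{threefold}
Suppose that $d=3$, and that some $T\in\CM(R)$ with $R\in\add T$ gives a noncommutative crepant resolution. Then $\gs(R)$ is finite if $R$ has finite CM type, and $\gs(R)=\{3,4,5,\dots\}$ otherwise.
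\end{thm}
\begin{proof}
The first assertion is clear, so suppose that $R$ has infinite CM type. Lemma~\ref{gldim}(1), applied to a CM module over its own endomorphism ring, shows that all elements of $\gs(R)$ are at least three. The module $Y$ of Proposition~\ref{functor} is projective, so $\CC$ consists of the finite length modules over $\Lambda/\mathfrak{t}$, where $\mathfrak{t}$ is the trace ideal of $Y$. At a non-maximal prime $\Lambda$ is a matrix ring over a local ring and $Y$ is a generator, so $\Lambda/\mathfrak{t}$ is finite dimensional. It has infinitely many indecomposable modules. By the second Brauer--Thrall theorem \cite{B}, such an algebra over $k$ has infinitely many of some fixed dimension. Hence Lemma~\ref{unbounded} applies.
\end{proof}

\begin{example}
Let $G\leq\GL(3,k)$ be a finite group of order at least three acting freely on $k^3\setminus\{0\}$, and let $R:=k[[x,y,z]]^G$. Then $T=k[[x,y,z]]$ satisfies \eqref{hyp}, its endomorphism ring being the skew group ring, and $R$ has infinite CM type \cite{AR}. Thus $\gs(R)=\{3,4,5,\dots\}$.
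\end{example}

\section{Quotient Singularities}

It remains to study the integer $g(R)$ for $R=S^G$, where $S:=k[[x,y]]$. The indecomposable CM modules correspond to the irreducible representations of $G$. For each such module $X$ the Koszul complex gives an exact sequence
\[
0\to\tau X\to\vartheta X\to X
\]
whose last map is minimal right almost split \cite{A2}, \cite[Chapters 10, 11]{Y}. Here $\vartheta$ is induced by tensoring with the representation spanned by $x$ and $y$, and $\tau$ by tensoring with its determinant. The following construction is that of Dlab and Ringel \cite{DR}.

\begin{lemma}\label{orbit}
Let $j\geq1$, and suppose that $X,\tau X,\dots,\tau^jX$ are pairwise non-isomorphic. Put $J:=\{X,\tau X,\dots,\tau^{j-1}X\}$, and suppose that $\vartheta Z$ has no summand in $J$ for every $Z\in J$. Then $g(R)\geq j+2$.
\end{lemma}
\begin{proof}
Let $M$ be the sum of the indecomposable CM modules outside $J$. Then $\Omega_MZ=\tau Z$ for $Z\in J$, so the largest value of $\dim_M$ is $\dim_MX=j$.
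\end{proof}

\begin{prop}\label{noncyclic}
Suppose that $G$ is not cyclic, and that $r:=|\det G|>1$. Then $r\geq3$ and $g(R)\geq r+1$.
\end{prop}
\begin{proof}
An abelian subgroup of $\GL(2,k)$ without pseudo-reflections is cyclic, so $G$ acts irreducibly. The $\tau$-orbit of $R$ consists of $r$ modules of rank one, and $\vartheta$ sends each of them to an indecomposable module of rank two. Lemma~\ref{orbit} with $j=r-1$ gives $g(R)\geq r+1$.

Suppose that $r=2$. The image $\overline{G}$ of $G$ in $\mathrm{PGL}(2,k)$ is dihedral, $A_4$, $S_4$ or $A_5$. A lift in $G$ of an involution of $\overline{G}$ has trace zero. It is not a reflection, so it has determinant $1$. Comparing two lifts of one involution shows that the scalars in $G$ also have determinant $1$. Thus $\det$ induces a character of $\overline{G}$ of order two which is trivial on all involutions. But $A_4$ has no character of order two, and the other groups are generated by involutions.
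\end{proof}

Now let $G=\frac{1}{n}(1,a)$ be the group generated by $\operatorname{diag}(\zeta,\zeta^a)$, with $\zeta$ a primitive $n$th root of unity and $a$ coprime to $n$. Grade $S$ by $\mathbb{Z}/n$ with $\deg x=1$ and $\deg y=a$. The indecomposable CM modules are the homogeneous parts $S_i$, and $\Hom_R(S_i,S_q)=S_{q-i}$. Also $\vartheta S_i=S_{i-1}\oplus S_{i-a}$ and $\tau S_i=S_{i-1-a}$.

Let $M=\bigoplus_{i\in I}S_i$ for a non-empty subset $I\subseteq\mathbb{Z}/n$, which we also view as a periodic subset of $\mathbb{Z}$. Let $\mathfrak{a}_q\subseteq S$ be the ideal generated by the monomials $f$ with $q-\deg f\in I$. List its minimal monomial generators $f_0,\dots,f_b$ by increasing exponent of $y$. They give the minimal right $\add M$-approximation of $S_q$. Taking the degree $q$ part of the minimal free resolution of $\mathfrak{a}_q$ yields
\begin{equation}\label{stairs}
\Omega_MS_q=\bigoplus_{i=1}^{b}S_{q-\deg\operatorname{lcm}(f_{i-1},f_i)}.
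\end{equation}

\begin{example}\label{veronese}
For $G=\frac{1}{n}(1,1)$ we have $g(R)=\lfloor(n+3)/2\rfloor$. Indeed, Lemma~\ref{orbit} applies whenever $2j+1\leq n$, which gives the lower bound. For the upper bound, if $q\notin I$ and $l$ is the largest element of $I$ below $q$, then $\mathfrak{a}_q=(x,y)^{q-l}$, so $\Omega_MS_q$ is a sum of copies of $S_{l-1}$. Suppose that $1\leq\dim_MS_q=j<\infty$. The resolution produces elements $l_1,\dots,l_j\in I$ with $l_i+1\notin I$ and $l_j-1\in I$. They are distinct modulo $n$, as otherwise the resolution would be periodic. The residues of the $l_i$, the $l_i+1$ and $l_j-1$ are then all distinct, so $2j+1\leq n$.
\end{example}

Our last result extends the characterization of rational double points in \cite{DFI} to the next possible global spectrum.

\begin{thm}\label{twothree}
Suppose that $d=2$.\\
\textnormal{(1)} $\gs(R)=\{2,3\}$ if and only if $R\cong k[[x,y]]^G$, where $G=\frac14(1,1)$, or $G=\frac1n(1,n-2)$ with $n\geq3$ odd.\\
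\textnormal{(2)} For every other rational singularity which is not Gorenstein, $4\in\gs(R)$.
\end{thm}
\begin{proof}
A rational Gorenstein singularity has $\gs(R)=\{2\}$ by \cite{DFI}. So by Theorem~\ref{main} we may assume that $R=S^G$ is not Gorenstein, and then $g(R)\geq3$ by Theorem~\ref{recon}. We must decide when $g(R)=3$. If $G$ is not cyclic, then $g(R)\geq4$ by Proposition~\ref{noncyclic}.

Let $G=\frac1n(1,a)$ with $a+1\not\equiv0$ modulo $n$. Lemma~\ref{orbit} applies with $X=S_0$ and $j=2$ unless
\[
2(a+1)\equiv0,\qquad a\equiv-2\qquad\text{or}\qquad 2a\equiv-1.
\]
The last two cases are exchanged by swapping $x$ and $y$, so two cases remain.

Suppose that $2(a+1)\equiv0$. Then $n=4m$ and $a\equiv2m-1$ for some $m\geq1$. If $m=1$ then $g(R)=3$ by Example~\ref{veronese}. If $m\geq2$, let $I$ be the complement of $\{0,2m-1,2m\}$. Then $\mathfrak{a}_0=(x,y)$, $\mathfrak{a}_{2m-1}=(x,y^2)$ and $\mathfrak{a}_{2m}=(x^2,y)$, so \eqref{stairs} gives
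\[
\Omega_MS_0=\Omega_MS_{2m-1}=S_{2m},\qquad\Omega_MS_{2m}=S_{-1}\in\add M.
\]
Hence $\gl\End_R(M)=4$.

Suppose that $a\equiv-2$, so that $n$ is odd, and let $I$ be such that $\gl\End_R(M)$ is finite. Let $l<r$ be consecutive elements of $I\subseteq\mathbb{Z}$. We claim that $r-l\leq2$. Take $q$ with $l+2\leq q<r$ and put $v:=\lceil(r-q)/2\rceil$. The first two generators of $\mathfrak{a}_q$ are $f_0=x^{q-l}$ and $f_1\in\{y^v,xy^v\}$, so $S_{l+2v}$ is a summand of $\Omega_MS_q$. If $r-l\geq3$, apply this to $q=l+2$. We obtain a summand $S_{q'}$ with $q'\in\{r-2,r-1\}$ and $q'\geq l+2$. Applying it to $q'$ shows that $S_{l+2}$ is a summand of $\Omega_M^2S_{l+2}$. This contradicts finiteness, and proves the claim.

Now let $q\notin I$. Then $q-1\in I$, so $\mathfrak{a}_q=(x,y^v)$ where $v\geq1$ is least with $q+2v\in I$. Thus $\Omega_MS_q=S_{q+2v-1}$. Since $q+2v-2\notin I$, the claim gives $q+2v-1\in I$. Hence $\dim_MS_q\leq1$ for all $q$, and $g(R)=3$.
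\end{proof}

\end{document}
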